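\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\End}{End}

\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{The motivic Galois group of a 1-motive, by d\'evissage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Andr\'e's theorem: over an algebraically closed subfield of $\C$, Nori's motivic Galois group of a $1$-motive is its Mumford-Tate group.

The reduction to abelian varieties was originally obtained by deformation and the motivic theorem of the fixed part. Here it is done by linear algebra, using the intersection pairing on a curve. This answers a question of Andr\'e.
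\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $k$ be an algebraically closed subfield of $\C$. A $1$-motive over $k$, in the sense of Deligne \cite{D}, is a complex $[\mathcal L\to\mathcal G]$ made of a lattice $\mathcal L$ and a semiabelian variety $\mathcal G$. The basic example describes the first homology group of a curve relative to a finite set of points.

By the work of J. Ayoub and L. Barbieri-Viale \cite{Ay-BV}, $1$-motives define objects of Nori's tannakian category $MM(k)$ of mixed motives with rational coefficients. Let $MM(k)_1^\otimes$ be the full subcategory which they generate under sums, tensor products, duals and subquotients.

\subsection{} A Nori motive has a Hodge realization in the category $MHS$ of rational mixed Hodge structures. Its Mumford-Tate group is therefore a subgroup of its motivic Galois group, and the two are expected to be equal. The purpose of this note is to give a simple proof of the following theorem of Y. Andr\'e \cite{A2}.

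\begin{thm}\label{th}
The Hodge realization $MM(k)_1^\otimes\to MHS$ is fully faithful, and its essential image is a tannakian subcategory of $MHS$, stable under subobjects.

For every object of $MM(k)_1^\otimes$, in particular for every $1$-motive over $k$, the motivic Galois group and the Mumford-Tate group are equal.
\end{thm}

\subsection{} The case of abelian varieties is older. It follows from Andr\'e's theorem that their Hodge classes are motivated \cite{A1} and from D. Arapura's description of pure Nori motives \cite{Ar}. As in \cite{A2}, we take that case as known. It identifies the reductive quotients of the two groups, so the problem is to compare their unipotent radicals.

\subsection{} The proof in \cite{A2} follows J.-L. Brylinski's treatment of absolute Hodge classes \cite{Br}. The $1$-motive is deformed to a split one over a mixed Shimura variety. One determines the monodromy of this family and applies Ayoub's motivic theorem of the fixed part, which is transferred to $MM(k)$ by the comparison of Ayoub's and Nori's categories. At the end of \cite{A2}, Andr\'e asks for a d\'evissage along the weights instead, and notes that Brylinski had asked the same in his setting.

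The closest work on this question is by P. Eskandari \cite{E}, after the studies of the unipotent radical by C. Bertolin \cite{Be} and P. Jossen \cite{J}. Eskandari shows that the two radicals agree in weight $-1$. He shows that they also agree in weight $-2$ if the Hodge realization is injective on $\mathrm{Ext}^1(\Q(0),\Q(1))$, computed in the tannakian category generated by the $1$-motive. The obstacle to checking this is that extensions of $\Q(0)$ by $\Q(1)$ in $MM(k)$ are not known to be $1$-motives.

The d\'evissage given here is unconditional, and involves neither families nor extension groups. It has two steps.

\smallskip
$i)$ Hodge substructures of a $1$-motive are submotives. This forces the Lie algebra of the motivic Galois group into the \emph{associative} algebra generated by the Lie algebra of the Mumford-Tate group. For the radicals, the only ambiguity left is a linear combination of squares.

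$ii)$ The radicals preserve an intersection pairing, so their Lie algebras consist of skew-adjoint operators. Squares of such operators are self-adjoint, and the ambiguity vanishes.

\smallskip
The device in $i)$ is familiar from the construction of Nori's category \cite[ch. 7]{H-MS}. Passing to a self-dual $1$-motive is also the first step of the proof in \cite{A2}, after \cite{Br}. The role of symmetry and antisymmetry in weight $-2$ goes back to the deficient points of O. Jacquinot and K. Ribet \cite{J-R}. D. Bertrand \cite[th. 2]{Ber} used it to compute the radical of a self-dual blended extension whose weight $-1$ part is maximal. What we add is the combination of the two steps in Proposition \ref{prop}, which compares the two radicals without computing either.

\section{}

\subsection{}\label{nori} We first fix notation for Nori motives \cite[ch. 9]{H-MS}, using homological conventions. A $k$-variety $X$ with a closed subvariety $Z$ has motives $h_i(X,Z)$, functorial in the pair. Their Betti realizations are the groups $H_i(X,Z)=H_i(X(\C),Z(\C);\Q)$. If the homology of $(X,Z)$ is concentrated in degree $i$ and that of $(X',Z')$ in degree $i'$, then by construction of the tensor product the K\"unneth map is an isomorphism of motives
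\begin{equation}\label{kunneth}
h_i(X,Z)\otimes h_{i'}(X',Z')\cong h_{i+i'}(X\times X',\,Z\times X'\cup X\times Z').
\end{equation}

We write $R_B$ and $R_H$ for the Betti and Hodge realizations. A motive $M$ generates a tannakian subcategory $\langle M\rangle^\otimes$ of $MM(k)$, and $R_H(M)$ generates a tannakian subcategory $\langle R_H(M)\rangle^\otimes$ of $MHS$. Both are full and stable under subquotients. They are the categories of representations of the motivic Galois group $G$ and of the Mumford-Tate group $P$ respectively. One has $P\subset G\subset GL(R_B(M))$, the group $P$ is connected, and $R_H$ is restriction from $G$ to $P$.

\subsection{} We quote three results, all of which are also used in \cite{A2}. The second is the one which gives a meaning to Theorem \ref{th}.

\smallskip
(A) (Deligne \cite[10.1.3]{D}.) The Hodge realization is an equivalence between $1$-motives over $\C$ and torsion-free integral mixed Hodge structures of type $\{(0,0),(0,-1),(-1,0),(-1,-1)\}$ with polarizable $\Gr_{-1}^W$.

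\smallskip
(B) (Ayoub and Barbieri-Viale \cite[5.6, 6.9]{Ay-BV}.) The category of $1$-motives over $k$ up to isogeny is Nori's universal abelian category for the groups $H_1(X,T)$, where $X$ is a smooth affine curve and $T\subset X$ is finite. The resulting faithful exact functor to $MM(k)$ commutes with Hodge realizations.

We view $1$-motives in $MM(k)$ through this functor. Thus the motives $h_1(X,T)$ are $1$-motives and, by construction of the universal category, every $1$-motive is a subquotient of a finite sum of them.

\smallskip
(C) (Andr\'e \cite[0.6.2]{A1} with Arapura \cite[6.4]{Ar}; see also \cite[10.2]{H-MS}.) If $A$ is an abelian variety over $k$, the motivic Galois group of $\Q(0)^r\oplus h_1(A)\oplus\Q(1)^s$ is its Mumford-Tate group.

\begin{lemma}\label{sub}
If $M$ is a $1$-motive over $k$, every mixed Hodge substructure of $R_H(M)$ is the realization of a submotive of $M$.
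\end{lemma}

\begin{proof}
Write $M=[\mathcal L\to\mathcal G]$. By (A), the inclusion of the substructure comes from a morphism of complex $1$-motives with target $M_\C$. Its image is a $1$-motive $[\mathcal L'\to\mathcal G']$, with $\mathcal L'\subset\mathcal L$ and $\mathcal G'\subset\mathcal G_\C$, whose rational realization is the given substructure. The semiabelian variety $\mathcal G'$ is the Zariski closure of its torsion points, and these lie in $\mathcal G(k)$ because $k$ is algebraically closed. Hence $\mathcal G'$ is defined over $k$, and so is $[\mathcal L'\to\mathcal G']$. Now apply (B).
\end{proof}

\section{}

\subsection{}\label{curves} Let $C$ be a smooth projective connected curve over $k$, and let $S,T$ be disjoint nonempty finite subsets of $C(k)$. Consider the $1$-motives
$$N=h_1(C\sm S,\,T),\qquad N'=h_1(C\sm T,\,S).$$
The weight filtration of $N$ is given by $W_{-1}N=h_1(C\sm S)$ and $W_{-2}N=\ker\,(h_1(C\sm S)\to h_1(C))$. The quotient $\Gr_0N\subset h_0(T)$ is a sum of copies of $\Q(0)$, and $\Gr_{-1}N=h_1(C)\cong h_1(\mathrm{Jac}\,C)$. The $1$-motive $W_{-2}N$ is a torus, hence a sum of copies of $h_1(\Gm)=\Q(1)$. The same holds for $N'$.

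The intersection number of paths defines a linear form
$$I:R_B(N)\otimes R_B(N')\to\Q .$$
It is a perfect pairing, by Lefschetz duality \cite[3.43]{H} on the surface obtained by removing small open discs around $S\cup T$. The intersection number of two closed cycles depends only on their classes in $H_1(C)$, so $I$ vanishes on $W_{-1}\otimes W_{-2}$ and on $W_{-2}\otimes W_{-1}$.

The next lemma is a weak form, for curves, of the duality behind the rigidity of $MM(k)$ \cite[9.3]{H-MS}. We prove it directly.

\begin{lemma}\label{pairing}
The kernel of $I$ is the realization of a submotive of $N\otimes N'$.
\end{lemma}

\begin{proof}
By \eqref{kunneth}, $N\otimes N'=h_2(Y,D)$, where
$$Y=(C\sm S)\times(C\sm T),\qquad D=T\times(C\sm T)\,\cup\,(C\sm S)\times S.$$
The diagonal $\Delta\cong C\sm(S\cup T)$ is smooth, connected, closed in $Y$ and disjoint from $D$. The triple $D\subset Y\sm\Delta\subset Y$ and the Thom isomorphism give an exact sequence of vector spaces
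$$H_2(Y\sm\Delta,D)\to H_2(Y,D)\to H_2(Y,Y\sm\Delta)\cong H_0(\Delta)=\Q .$$
The second arrow sends $\gamma\times\gamma'$ to its intersection number with the diagonal, so it is $\pm I$. Therefore $\ker I$ is the realization of the image of the morphism of motives $h_2(Y\sm\Delta,D)\to h_2(Y,D)$.
\end{proof}

\subsection{}\label{reduction} In (B) we may take $X$ connected. We may also take $T$ nonempty, since marking a first point does not change $h_1$. Hence any finite set of objects of $MM(k)_1^\otimes$ lies in $\langle M\rangle^\otimes$ for a $1$-motive
\begin{equation}\label{M}
M=\bigoplus_{j=1}^m\,(N_j\oplus N'_j),
\end{equation}
where each pair $N_j,N'_j$ is as in \ref{curves}.

\emph{It suffices to prove that $P=G$ for such an $M$.} Indeed, $\langle M\rangle^\otimes\to\langle R_H(M)\rangle^\otimes$ is then an equivalence, which gives the first assertion of Theorem \ref{th}. The second follows because the two groups attached to an object of $\langle M\rangle^\otimes$ are the images of $P$ and $G$ in the corresponding representation.

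\section{}

\subsection{} Let $V$ be a finite-dimensional $\Q$-vector space with a filtration
$$0=W_{-3}\subset W_{-2}\subset W_{-1}\subset W_0=V$$
and a nondegenerate bilinear form such that $\langle W_{-1},W_{-2}\rangle=0$. Let $\fp\subset\fg\subset\End V$ be Lie algebras preserving the filtration. Let $\fu\subset\fp$ and $\fv\subset\fg$ be the kernels of their actions on $\Gr V$.

\begin{prop}\label{prop}
Assume that
\begin{enumerate}
\item[$(a)$] $\fp V\subset W_{-1}$, and some $h\in\fp$ acts on each $\Gr_iV$ as multiplication by $i$;
\item[$(b)$] for all $n$, every $\fp$-stable subspace of $V^{\oplus n}$ is $\fg$-stable;
\item[$(c)$] every $y\in\fv$ is skew-adjoint: $\langle yv,w\rangle=-\langle v,yw\rangle$.
\end{enumerate}
Then $\fu=\fv$.
\end{prop}

\begin{proof}
Let $E\subset\End V$ be the unital associative algebra generated by $\fu$, and let $\fq$ be the linear span of the squares $x^2$, $x\in\fu$. A product of three elements of $\fu$ is zero, and $2xx'=[x,x']+(x+x')^2-x^2-x'^2$. Hence
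$$E=\Q+\fu+\fq .$$
The elements of $\fq$ send $V$ into $W_{-2}$ and kill $W_{-1}$. By $(c)$, they are self-adjoint.

The eigenspaces $V_0,V_{-1},V_{-2}$ of $h$ split the filtration. As $\fp$ is stable under $\mathrm{ad}\,h$, we have $\fp=\fp_0\oplus\fu$, where $\fp_0$ is the centralizer of $h$ in $\fp$. Let $e$ be the projector onto $V_0$ along $W_{-1}$. By $(a)$, $\fp_0V_0\subset V_0\cap W_{-1}=0$, that is, $\fp_0e=0$.

The subspace $Ee\subset\End V$ is stable under left multiplication by $\fu$. It is also stable under $\fp_0$: for $p\in\fp_0$ and $f\in E$ we have $pfe=[p,f]e$, and $[p,f]\in E$ because $[p,\fu]\subset\fu$. Under left multiplication, $\End V$ is a sum of copies of $V$. So $(b)$ shows that $Ee$ is stable under $\fg$, and in particular $\fg e\subset Ee$.

Let now $y\in\fv$, and write
$$ye=(\lambda+x+q)e,\qquad \lambda\in\Q,\ x\in\fu,\ q\in\fq .$$
Since $y,x,q$ take their values in $W_{-1}$, we have $\lambda e=0$. Thus $z=y-x\in\fv$ agrees with $q$ on $V_0$, and $zV=qV_0+zW_{-1}\subset W_{-2}$. For $v\in W_{-1}$ and $w\in V$ we deduce that
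$$\langle zv,w\rangle=-\langle v,zw\rangle\in\langle W_{-1},W_{-2}\rangle=0 .$$
So $z$ kills $W_{-1}$, as $q$ does, and therefore $z=q$. But $z$ is skew-adjoint and $q$ is self-adjoint. Hence $z=0$, and $y=x\in\fu$.
\end{proof}

\subsection{} \emph{Application.} Let $M$ be as in \eqref{M}, with groups $P\subset G$, and give $V=R_B(M)$ its weight filtration. This filtration comes from submotives, so $G$ preserves it. Let $U_P\subset U_G$ be the kernels of the actions of $P$ and $G$ on $\Gr V$. They are unipotent, hence connected. Let $\fp,\fg,\fu,\fv$ be the Lie algebras of $P,G,U_P,U_G$. Define a form on $V$ by
$$\big\langle (v_j,v'_j)_j,\,(w_j,w'_j)_j\big\rangle=\sum_j\big(I_j(v_j\otimes w'_j)-I_j(w_j\otimes v'_j)\big),$$
where $I_j$ is the intersection pairing of $N_j$ with $N'_j$. By \ref{curves}, this form is nondegenerate and $\langle W_{-1},W_{-2}\rangle=0$. We check the three hypotheses of the proposition.

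\smallskip
$(a)$ The group $P$ acts trivially on $\Gr_0V$, which is a sum of copies of $\Q(0)$. The image of $P$ in $GL(\Gr V)$ is the Mumford-Tate group of $\Gr V$. It contains the weight cocharacter, which is defined over $\Q$, so the grading operator of $\Gr V$ lifts to some $h\in\fp$.

$(b)$ As $P$ is connected, a $\fp$-stable subspace of $V^{\oplus n}$ is a mixed Hodge substructure. It is $G$-stable by Lemma \ref{sub} applied to $M^{\oplus n}$.

$(c)$ By Lemma \ref{pairing}, $G$ acts on $R_B(N_j\otimes N'_j)/\ker I_j$. This space has dimension at most one, so the unipotent group $U_G$ acts trivially on it. Thus $U_G$ preserves each $I_j$, hence the form $\langle\ ,\ \rangle$.

\smallskip
We conclude that $\fu=\fv$, so $U_P=U_G$. Finally, $P/U_P\subset G/U_G$ are the Mumford-Tate group and the motivic Galois group of $\Gr M$. By \ref{curves} this motive has the form $\Q(0)^r\oplus h_1(A)\oplus\Q(1)^s$, so the two quotients are equal by (C). Hence $P=G$, and Theorem \ref{th} follows by \ref{reduction}. \qed

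\medskip
Note that (C) enters only in the last paragraph: the equality of the unipotent radicals does not depend on it. Hypothesis $(c)$, on the other hand, cannot be dropped from the proposition. Take $V$ with basis $v_0,v_{-1},v_{-2}$, let $hv_i=iv_i$, and let $x$ be the shift $v_0\mapsto v_{-1}\mapsto v_{-2}\mapsto0$. Then $\fp=\Q h+\Q x$ and $\fg=\fp+\Q x^2$ satisfy $(a)$ and $(b)$, but $\fu\neq\fv$. The intersection pairing serves to exclude such squares.

\end{document}
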